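\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sub}{\operatorname{Sub}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Thomas and Tucker-Drob
which lists the ergodic invariant random subgroups of a strictly diagonal limit of
finite symmetric groups. The proof rests on one counting inequality for finite
alternating groups.
\end{abstract}

\title[Invariant random subgroups by counting]
{Invariant random subgroups of strictly diagonal limits by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

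\maketitle

\section{Introduction} \label{S:intro}

The subgroups of a countable group $G$ form a closed subspace $\Sub_{G}$ of
$\{0,1\}^{G}$, on which $G$ acts by conjugation. An {\em invariant random
subgroup\/}, or {\em IRS\/}, of $G$ is a $G$-invariant Borel probability measure on
this space. The basic examples are the point mass $\delta_{N}$ at a normal subgroup
$N$ and the law of the stabilizer of a random point in a probability measure
preserving action. Thomas and Tucker-Drob \cite{tt} determined all the ergodic IRS's
of the following groups.

Fix integers $k_{n} \geq 2$ for $n \in \mathbb{N} = \{0,1,\dots\}$, write
$[k] = \{0, \dots, k-1\}$, and put
\[
X_{n} = [k_{0}] \times \cdots \times [k_{n}], \qquad X = \prod_{n \geq 0} [k_{n}].
\]
The group $G_{n} = \Sym(X_{n})$ acts on the Cantor set $X$ by permuting the initial
segments $(i_{0}, \dots, i_{n})$ and leaving the later coordinates alone. This
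identifies $G_{n}$ with a subgroup of $G_{n+1}$, and the union
$G = \bigcup_{n} G_{n}$ is called a {\em strictly diagonal limit\/} of finite
symmetric groups. It preserves the product $\mu$ of the uniform measures on the sets
$[k_{n}]$.

In passing from $G_{n}$ to $G_{n+1}$, the sign of a permutation is raised to the
power $k_{n+1}$. So the groups $\Alt(X_{n})$ form a chain, whose union $A(G)$ is a
simple group. If infinitely many $k_{n}$ are even, then $G = A(G)$. Otherwise $A(G)$
has index $2$ in $G$, and $A(G) \cap G_{n} = \Alt(X_{n})$ for all large $n$. In
particular, $G$ is simple exactly when $G = A(G)$.

For $F \subseteq X$, let $G_{F}$ be the pointwise stabilizer of $F$. For $r \geq 1$,
let $\sigma_{r}$ and $\tilde{\sigma}_{r}$ be the laws of $G_{F}$ and
$A(G) \cap G_{F}$ respectively, where $F$ consists of $r$ independent $\mu$-random
points.

\begin{Thm}[Thomas--Tucker-Drob \cite{tt}] \label{T:main}
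Let $G$ be a strictly diagonal limit of finite symmetric groups.
\begin{enumerate}
\item[(i)] When $G$ is simple, its ergodic IRS's are exactly $\delta_{1}$,
$\delta_{G}$ and the $\sigma_{r}$ for $r \geq 1$.
\item[(ii)] When $G$ is not simple, its ergodic IRS's are exactly $\delta_{1}$,
$\delta_{A(G)}$, $\delta_{G}$ and the $\sigma_{r}$, $\tilde{\sigma}_{r}$ for
$r \geq 1$.
\end{enumerate}
\end{Thm}

The proof in \cite{tt} treats primitive, imprimitive and intransitive subgroups of
$G_{n}$ separately. It uses the pointwise ergodic theorem, the Praeger--Saxl bound on
the orders of primitive groups, and second moment estimates. Its authors went on to
treat arbitrary inductive limits of finite alternating groups in \cite{tt2}. Dudko
and Medynets \cite{dm} obtained a generalization of part (i) from the classification
of the characters of AF full groups.

The closest earlier work is that of Zheng \cite{z}, who extended Higman's commutator
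lemma \cite{h} from normal subgroups to IRS's. (See Bencs--T\'oth \cite{bt} for an
earlier result on groups acting on rooted trees, and Le Boudec--Matte Bon \cite{lm}
for confined subgroups.) Zheng's argument applies to very general groups of
homeomorphisms, and passes through regular conditional distributions, finite index
subgroups of rigid stabilizers and FC-quotients. Together with the structure theory
of alternating full groups, it reduces the classification of their IRS's to that of
invariant random closed sets, which she studies by the pointwise ergodic theorem.

The plan of recovering a random subgroup from its fixed point set is taken from
\cite{z}. Our contribution is Lemma \ref{L:count}, an inequality about a single
subgroup, proved by counting cosets, which replaces the commutator lemma for IRS's.
Its two cases parallel the subgroup index and conjugacy class bounds of
\cite[Section 2]{z2}. It places in the random subgroup the whole alternating group
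of {\em every\/} displaced clopen set, and this makes the remaining steps short. We
need no ergodic theorem, no characters and no disintegration of measures. All that we
assume about finite groups is that $\Alt(d)$ is generated by $3$-cycles, and is simple
and $3$-transitive for $d \geq 5$.

Section \ref{S:outline} fixes notation and describes the steps of the argument.
Section \ref{S:count} contains the counting lemma, and Section \ref{S:fix} deals with
fixed point sets. The theorem is deduced in Section \ref{S:proof}.

\section{An outline of the proof of Theorem \ref{T:main}} \label{S:outline}

Let $\pi_{n} : X \to X_{n}$ be the projection. We call its fibres the {\em cylinders
of level $n$\/}, and write $Y_{n} = \pi_{n}(Y)$ for $Y \subseteq X$. The set
$\supp(g)$ of points of $X$ moved by an element $g \in G$ is clopen. For
$H \leqslant G$, the set $\Fix(H)$ of points of $X$ fixed by all of $H$ is closed.

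If $C \subseteq X$ is clopen, then for all large $n$ it is a union of cylinders of
level $n$, and $\mu(C) = |C_{n}|/|X_{n}|$. For these $n$, the subgroups
$\Alt(C_{n}) \leqslant G_{n}$ form an increasing chain with union
\[
A[C] = \{\, g \in A(G) \mid \supp(g) \subseteq C \,\}.
\]

\begin{Def} \label{D:sat}
An element $g \in G$ {\em displaces\/} $C$ if $g(C) \cap C = \emptyset$. A subgroup
$H \leqslant G$ is {\em saturated\/} if $A[C] \leqslant H$ for every clopen set $C$
which is displaced by some element of $H$.
\end{Def}

There are three steps. First, with respect to any IRS, almost every subgroup is
saturated (Proposition \ref{P:sat}). Second, a saturated subgroup has index at most
$2$ in the pointwise stabilizer of its fixed point set (Lemma \ref{L:sandwich}).
Third, the probability that the fixed point set misses a given clopen set is
determined by the number of fixed points (Lemma \ref{L:miss}).

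\section{Displaced alternating groups} \label{S:count}

This section carries out the first step. Observe that a proper subgroup of $\Alt(d)$,
where $d \geq 5$, has index at least $d$. Indeed, by simplicity the action on its
cosets is faithful, while $(d-1)! < d!/2$.

\begin{Lem} \label{L:count}
Let $K \leqslant G$ be isomorphic to $\Alt(d)$, where $d \geq 5$, and let $g \in G$
be such that $gKg^{-1}$ centralizes $K$. If $H \leqslant G$ does not contain $K$,
then the set $S = \{\, s \in K \mid sgs^{-1} \in H \,\}$ satisfies
\[
|S|/|K| \leq \sqrt{2/d}.
\]
\end{Lem}

\begin{proof}
Put $M = H \cap K$, a proper subgroup of $K$. For all $s, t \in S$, the group $H$
contains the element
\begin{equation} \label{E:key}
h(s,t) = (sgs^{-1})(tgt^{-1})^{-1} = s\,(g s^{-1}t g^{-1})\,t^{-1}
= (st^{-1})\,(g s^{-1}t g^{-1}).
\end{equation}
On the right, the first factor lies in $K$ and the second centralizes $K$.

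Suppose that $M \neq 1$. Since $h(s,t)$ normalizes both $H$ and $K$, it normalizes
$M$, and hence so does $st^{-1}$. Thus $S$ lies in a single coset of $N_{K}(M)$. This
normalizer is a proper subgroup because $K$ is simple, and so
$|S|/|K| \leq 1/d \leq \sqrt{2/d}$.

Suppose that $M = 1$. For $u \in K$, let $S_{u} = \{\, s \in S \mid su \in S \,\}$. If
$s, s' \in S_{u}$, then in (\ref{E:key}) the elements $h(s,su)$ and $h(s',s'u)$ have
the same second factor $gug^{-1}$. Therefore
\[
h(s,su)\,h(s',s'u)^{-1} = (su^{-1}s^{-1})(s'u^{-1}s'^{-1})^{-1} \in H \cap K = 1.
\]
So $S_{u}$ lies in a single coset of the centralizer $C_{K}(u)$, which is a proper
subgroup when $u \neq 1$. Counting the pairs $(s,t) \in S \times S$ according to the
value of $u = s^{-1}t$, we get
\[
|S|^{2} = \sum_{u \in K} |S_{u}| \leq |K| + (|K|-1)\,\frac{|K|}{d}
\leq \frac{2\,|K|^{2}}{d}. \qedhere
\]
\end{proof}

\begin{Prop} \label{P:sat}
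If $\nu$ is an IRS of $G$, then $\nu$-a.e.\ subgroup is saturated.
\end{Prop}

\begin{proof}
There are only countably many pairs $(g,C)$ in which $g \in G$ displaces the nonempty
clopen set $C$. So it suffices to fix one such pair and show that almost every $H$
containing $g$ contains $A[C]$.

Let $n$ be large and let $K = \Alt(C_{n})$. Then $K$ and $gKg^{-1}$ are supported in
the disjoint sets $C$ and $g(C)$, so they centralize each other. Put
\[
E_{n} = \{\, H \mid g \in H \text{ and } K \not\leqslant H \,\}.
\]
Conjugation by $s \in K$ preserves $\nu$ and carries $E_{n}$ to the set of $H$ with
$sgs^{-1} \in H$ and $K \not\leqslant H$. Averaging over $s$ and applying Lemma
\ref{L:count}, we find that
\[
\nu(E_{n}) = \int_{\{H \,\mid\, K \not\leqslant H\}}
\frac{|\{\, s \in K \mid sgs^{-1} \in H \,\}|}{|K|}\, d\nu(H)
\leq \sqrt{2/|C_{n}|}.
\]
The sets $E_{n}$ increase with $n$, while the bound tends to $0$. Hence their union,
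which is $\{\, H \mid g \in H \text{ and } A[C] \not\leqslant H \,\}$, is null.
\end{proof}

\section{Fixed point sets} \label{S:fix}

This section carries out the second and third steps. The second involves no measure.

\begin{Lem} \label{L:sandwich}
If $H \leqslant G$ is saturated and $F = \Fix(H)$, then
$A(G) \cap G_{F} \leqslant H \leqslant G_{F}$.
\end{Lem}

\begin{proof}
The second inclusion is trivial. Since supports are clopen, the first will follow if
$A[B] \leqslant H$ for each clopen set $B$ disjoint from $F$. Every point of $B$ is
moved by some element of $H$, and so has a clopen neighborhood which is displaced by
that element. By compactness, for some $m$, the set $B$ is a union of cylinders $P$ of
level $m$, each displaced by an element of $H$. As $H$ is saturated, it contains all
the corresponding groups $A[P]$.

Let $n \geq m+3$, so that $|P_{n}| \geq 8$ for each $P$, and let $T$ be any
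$3$-element subset of $B_{n}$. For each $P$, choose an element of $\Alt(P_{n})$ which
maps $T \cap P_{n}$ into $P_{n} \smallsetminus T$. The product of these elements lies
in $H$ and displaces $\pi_{n}^{-1}(T)$. Using saturation again, we see that $H$
contains $\Alt(T)$. Thus $H$ contains every $3$-cycle of $\Alt(B_{n})$, and hence all
of $\Alt(B_{n})$. Since $n \geq m+3$ was arbitrary, $A[B] \leqslant H$.
\end{proof}

Write $F_{n}(H) = \pi_{n}(\Fix(H))$. By compactness, a cylinder misses $\Fix(H)$ if
and only if it is covered by the supports of finitely many elements of $H$, and this
is an open condition on $H$. So the maps $F_{n}$ are Borel, as is the conjugation
invariant function
\[
|\Fix(H)| = \lim_{n \to \infty} |F_{n}(H)| \in \mathbb{N} \cup \{\infty\}.
\]
The next lemma is the standard comparison between sampling with and without
replacement. Kra and Schmieding \cite{ks} use the same computation in their study of
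invariant random compact sets. We adopt the conventions $t^{0} = 1$ and
$t^{\infty} = 0$ for $0 \leq t < 1$.

\begin{Lem} \label{L:miss}
Let $r \in \mathbb{N} \cup \{\infty\}$ and let $\nu$ be an IRS of $G$ such that
$|\Fix(H)| = r$ for $\nu$-a.e.\ $H$. Then for every nonempty clopen set
$C \subseteq X$,
\[
\nu(\{\, H \mid \Fix(H) \cap C = \emptyset \,\}) = (1 - \mu(C))^{r}.
\]
\end{Lem}

\begin{proof}
Let $n$ be large. The law of $F_{n}(H)$ is invariant under $\Sym(X_{n})$, so it gives
equal mass to any two subsets of $X_{n}$ of the same size. Hence the left side equals
\[
\int p_{n}(|F_{n}(H)|)\, d\nu(H), \qquad \text{where } \quad
p_{n}(j) = \binom{|X_{n}| - |C_{n}|}{j} \bigg/ \binom{|X_{n}|}{j}.
\]
We have $p_{n}(j) \leq (1 - \mu(C))^{j}$ for all $j \leq |X_{n}|$, and
$p_{n}(j) \to (1 - \mu(C))^{j}$ for each fixed $j$. The first fact when $r = \infty$,
and the second when $r < \infty$, shows that the integrand tends to
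$(1 - \mu(C))^{r}$ almost everywhere. Now apply the bounded convergence theorem.
\end{proof}

\section{The proof of Theorem \ref{T:main}} \label{S:proof}

For $r \in \mathbb{N} \cup \{\infty\}$ and $N \in \{A(G), G\}$, define
\[
\mathcal{S}(r,N) = \{\, H \in \Sub_{G} \mid\, |\Fix(H)| = r \text{ and }
H A(G) = N \,\}.
\]
These sets partition $\Sub_{G}$ into countably many invariant Borel pieces.

\begin{Prop} \label{P:unique}
At most one IRS concentrates on each $\mathcal{S}(r,N)$. If $r = \infty$, then such
an IRS must be $\delta_{1}$.
\end{Prop}

\begin{proof}
Let $\nu$ be an IRS concentrating on $\mathcal{S}(r,N)$. Since $[G:A(G)] \leq 2$,
Proposition \ref{P:sat} and Lemma \ref{L:sandwich} show that
$H = N \cap G_{\Fix(H)}$ for $\nu$-a.e.\ $H$. Let $L \neq 1$ be a finite subgroup of
$G$, and let $C$ be the union of the supports of its elements. Then almost surely,
$L \leqslant H$ if and only if $L \leqslant N$ and $\Fix(H) \cap C = \emptyset$. By
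Lemma \ref{L:miss},
\[
\nu(\{\, H \mid L \leqslant H \,\}) =
\begin{cases}
(1 - \mu(C))^{r} &\text{if } L \leqslant N; \\
0 &\text{otherwise.}
\end{cases}
\]
As $G$ is locally finite, the sets $\{\, H \mid L \leqslant H \,\}$ are closed under
finite intersections and generate the Borel $\sigma$-algebra. So these values
determine $\nu$. If $r = \infty$, they all vanish, and $\nu = \delta_{1}$.
\end{proof}

For $r \in \mathbb{N}$, let $\nu_{r,N}$ be the law of $N \cap G_{F}$, where $F$
consists of $r$ independent $\mu$-random points. Thus $\nu_{0,N} = \delta_{N}$, while
$\nu_{r,G} = \sigma_{r}$ and $\nu_{r,A(G)} = \tilde{\sigma}_{r}$ for $r \geq 1$. We
have to show that the ergodic IRS's are $\delta_{1}$ and the measures $\nu_{r,N}$.

Each $\nu_{r,N}$ concentrates on $\mathcal{S}(r,N)$. Indeed, $|F| = r$ almost surely,
since $\mu$ has no atoms. The group $N \cap G_{F}$ contains
$\Alt(X_{n} \smallsetminus F_{n})$ for all $n$, so its fixed point set is exactly $F$.
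And if $G \neq A(G)$, then $G_{F} \not\leqslant A(G)$, as we see by taking a
transposition of $X_{n} \smallsetminus F_{n}$ for large $n$.

An ergodic IRS concentrates on a single piece $\mathcal{S}(r,N)$, so by Proposition
\ref{P:unique} it is either $\delta_{1}$ or $\nu_{r,N}$. Conversely, $\delta_{1}$ is
trivially ergodic. If $E$ is an invariant Borel set with $\nu_{r,N}(E) > 0$, then
conditioning $\nu_{r,N}$ on $E$ gives an IRS which concentrates on
$\mathcal{S}(r,N)$, and which must therefore equal $\nu_{r,N}$. So
$\nu_{r,N}(E) = 1$. Hence $\nu_{r,N}$ is ergodic, and Theorem \ref{T:main} is proved.
\qed

\begin{thebibliography}{99}

\bibitem{bt} F.~Bencs and L.~M.~T\'oth,
{\em Invariant random subgroups of groups acting on rooted trees\/},
Trans. Amer. Math. Soc. {\bf 374} (2021), 7011--7040.

\bibitem{dm} A.~Dudko and K.~Medynets,
{\em On invariant random subgroups of block-diagonal limits of symmetric groups\/},
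arXiv:1711.01653.

\bibitem{h} G.~Higman,
{\em On infinite simple permutation groups\/},
Publ. Math. Debrecen {\bf 3} (1954), 221--226.

\bibitem{ks} B.~Kra and S.~Schmieding,
{\em Invariant random compacts\/}, arXiv:2605.03993.

\bibitem{lm} A.~Le Boudec and N.~Matte Bon,
{\em A commutator lemma for confined subgroups and applications to groups acting on
rooted trees\/}, arXiv:2006.08677.

\bibitem{tt} S.~Thomas and R.~Tucker-Drob,
{\em Invariant random subgroups of strictly diagonal limits of finite symmetric
groups\/}, Bull. Lond. Math. Soc. {\bf 46} (2014), 1007--1020; arXiv:1402.4837.

\bibitem{tt2} S.~Thomas and R.~Tucker-Drob,
{\em Invariant random subgroups of inductive limits of finite alternating groups\/},
J. Algebra {\bf 503} (2018), 474--533.

\bibitem{z} T.~Zheng,
{\em On rigid stabilizers and invariant random subgroups of groups of
homeomorphisms\/}, arXiv:1901.04428.

\bibitem{z2} T.~Zheng,
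{\em Neretin groups admit no non-trivial invariant random subgroups\/},
arXiv:1905.07605.

\end{thebibliography}

\end{document}
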